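\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Hilbert Schemes of Points on K3 and Abelian Surfaces and Positivity of Generalized Fujiki Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the monomial characteristic class $m_\lambda$ has positive generalized Fujiki constant on a $2n$-dimensional hyperk\"ahler manifold of $K3^{[n]}$ or generalized Kummer type, provided that the parts of $\lambda$ other than the largest add up to at most $\delta n$. Here $\delta>0$ is an absolute constant. Thus the positivity conjecture of Beckmann and Song holds for both series, in a stronger form, in a range of degrees which grows linearly with the dimension. We also obtain the positivity of a family of Chern numbers. The conjecture in all degrees remains open.
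\end{abstract}

\section{Introduction}
Let $X$ be a compact hyperk\"ahler manifold of complex dimension $2n\geq 4$, with Beauville--Bogomolov form $q_X$. The odd Chern classes of $X$ vanish in rational cohomology, so we may write formally $c(X)=\prod_{i=1}^n(1+y_i)$. A symmetric function $f$ of degree $k\leq n$, evaluated at the $y_i$, gives a class $f(X)\in H^{4k}(X,\Q)$. For the elementary and power sum symmetric functions we have
\[
e_j(X)=c_{2j},\qquad p_j(X)=\tfrac12(-1)^j(2j)!\,ch_{2j}.
\]
By a theorem of Fujiki [Fu], there is a number $C_X(f)$, depending only on the deformation type of $X$, such that
\[
\int_X f(X)\,\omega^{2n-2k}=C_X(f)\,q_X(\omega)^{n-k}\qquad\text{for all }\omega\in H^2(X,\C).
\]
It is called the generalized Fujiki constant of $f(X)$. For $k=n$ it is a characteristic number.

Beckmann and Song [BS] conjecture that $C_X(e_\lambda)>0$ and $C_X(p_\lambda)>0$ for all partitions $\lambda$ of size at most $n$. In top degree this is a question of Nieper-Wi\ss kirchen [NW2] and of Oberdieck, Song and Voisin [OSV]. Both inequalities would follow from the positivity of the constants $C_X(m_\lambda)$ of the monomial symmetric functions. Our main result concerns this stronger statement.

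\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ such that the following holds for every $X$ of $K3^{[n]}$ type or of generalized Kummer type, of dimension $2n\geq4$.\\
(i) If $\lambda=(\lambda_1\geq\lambda_2\geq\hdots)$ satisfies $|\lambda|\leq n$ and $\lambda_2+\lambda_3+\hdots\leq\delta n$, then
\[
C_X(m_\lambda)>0.
\]
(ii) If $k=k_1+\hdots+k_r\leq\delta n$, then the classes
\[
c_{2k_1}\cdots c_{2k_r}\qquad\text{and}\qquad(-1)^k\,ch_{2k_1}\cdots ch_{2k_r}
\]
have positive generalized Fujiki constants. So does $s_\lambda(X)$ for every Schur function $s_\lambda$ of degree $k$.\\
(iii) If $j\geq1$, $j+k_1+\hdots+k_r=n$ and $k_1+\hdots+k_r\leq\delta n$, then
\[
(-1)^j\int_X ch_{2j}\,c_{2k_1}\cdots c_{2k_r}>0.
\]
\end{theorem}

This falls short of the conjecture in two ways: we treat only the two infinite series of known examples, and $\delta$ is small. The point of the theorem is that $\delta$ is independent of $n$ and of the number of parts of $\lambda$.

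The proof starts from equivariant localization, which relates the numbers $C_X(m_\lambda)$ to a sum over partitions weighted by their hook lengths. This sum is a quadratic perturbation of the Plancherel partition function, and the two leading terms of its genus expansion can be written using a single infinite matrix. In Section 2.2 we use this matrix to define three power series $E,\sigma,\Delta$ in variables $a_1,a_2,\hdots$. Give $a_d$ weight $d$, let $\vartheta$ be the derivation which multiplies a monomial by its weight, and let $\{\cdot\}_k$ denote the part of weight $k$.

\begin{theorem}\label{formula}
Let $0\leq k\leq n$ and $a_\lambda=a_{\lambda_1}a_{\lambda_2}\cdots$. If $X$ is of $K3^{[n]}$ type, then
\[
\sum_{\lambda\vdash k}C_X(m_\lambda)a_\lambda=(2n-2k-1)!!\,\big\{e^{(n-1)E}\sigma^{n-k}\Delta^{-12}\big\}_k.
\]
If $X$ is of generalized Kummer type, then
\[
\sum_{\lambda\vdash k}C_X(m_\lambda)a_\lambda=(2n-2k-1)!!\,\frac{(n+1)^2}{n+1-k}\,\big\{(1-\vartheta E)\,e^{(n+1)E}\sigma^{n+1-k}\big\}_k.
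\]
\end{theorem}

The coefficients on the right hand side are sums of terms of both signs. In the range of Theorem \ref{main}, the term of highest order in $n$ need not dominate the others. We therefore remove the parts of $\lambda$ one at a time and control the ratio of successive coefficients. The induction is the one used for polymer models by Dobrushin [Do], see also [SS]. It applies here because the derivative of $E$ in the direction $a_d$ can be estimated, uniformly in $d$, without losing a power of $d$.

For an arbitrary $X$, the generalized Fujiki constant is known to be positive for $c_2$, for the components of the square root of the Todd class [NW2], and for the components of the Todd class [Ji]. For the two series, the work of Ellingsrud, G\"ottsche and Lehn [EGL] and of Nieper-Wi\ss kirchen [NW1], [NW2] gives an algorithm for all the numbers $C_X(f)$, and the evidence for the conjecture comes from computations in low dimensions [OSV], [BS]. The Milnor numbers, which are the case $\lambda=(n)$ of Theorem \ref{main}, are computed in [OSV]. Modular properties of related integrals are studied in [HM]. We know of no earlier work which gives the sign of all Chern monomials in a range of degrees proportional to $n$.

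Our derivation of Theorem \ref{formula} uses the universality theorem of [EGL], the passage from Hilbert schemes to Kummer varieties of [NW1], and the Gromov--Witten theory of $\PP^1$ [OP], [DZ]. The idea of treating a product over hooks as a quadratic functional of the profile of the partition is due to Nekrasov and Okounkov [NO]. The limit shape of the Plancherel measure with an arbitrary potential was studied in [MN].

\section{Algebraic Preliminaries}
\subsection{Partitions and Hook Lengths}
For a partition $\nu$, let $h(\square)$ be the hook length of a box and let $H_\nu=\prod_{\square\in\nu}h(\square)$. Given a parameter $\ep$, let $\mu_\nu$ be the signed measure with mass $+1$ at $\ep$ times the content of each addable box, and mass $-1$ at $\ep$ times the content of each removable box. Then
\[
\int d\mu_\nu=1,\qquad\int x\,d\mu_\nu=0,\qquad\int\tfrac12x^2\,d\mu_\nu=\ep^2|\nu|.
\]

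\begin{lemma}\label{hooks}
If $\gamma$ is an even polynomial with $\gamma(0)=0$, then
\[
\frac12\iint\gamma(x-x')\,d\mu_\nu(x)\,d\mu_\nu(x')=\sum_{\square\in\nu}\big(\gamma(\ep h+\ep)-2\gamma(\ep h)+\gamma(\ep h-\ep)\big),
\]
where $h=h(\square)$.
\end{lemma}
\begin{proof}
Let $V=\sum_\square\xi^{c(\square)}$, where $c(\square)$ is the content, let $V^*(\xi)=V(\xi^{-1})$, and put $\eta=\xi-2+\xi^{-1}$. The character of the tangent space to the Hilbert scheme of the plane at $\nu$, for the torus preserving the symplectic form, is ([Na], Chapter 5)
\[
V+V^*+\eta VV^*=\sum_\square(\xi^{h}+\xi^{-h}).
\]
Since $\int\xi^{x/\ep}d\mu_\nu=1+\eta V$, we get
\[
\iint\xi^{(x-x')/\ep}\,d\mu_\nu\,d\mu_\nu=1+\eta\sum_\square(\xi^h+\xi^{-h}).
\]
Now apply the linear map $\xi^j\mapsto\gamma(\ep j)$.
\end{proof}

\subsection{The Series $E$, $\sigma$ and $\Delta$}
Let
\[
F(y)=1+\sum_{d\geq1}a_dy^d,\qquad L(y)=\log F(y),
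\]
so that $\prod_iF(y_i)=\sum_\lambda a_\lambda m_\lambda(y)$. For a series $f(y)$ define $f_{ij}$, $i,j\in\Z$, by
\[
f\big((z+z^{-1}-w-w^{-1})^2\big)=\sum_{i,j}f_{ij}z^iw^j.
\]
Then $f_{ij}=f_{ji}=f_{-i,j}$. The argument of $f$ factors as $(2-zw-z^{-1}w^{-1})(2-zw^{-1}-z^{-1}w)$. Hence $(y^d)_{ij}=0$ if $i-j$ is odd, and otherwise
\begin{equation}\label{entries}
(y^d)_{ij}=(-1)^i\binom{2d}{d+\frac{i+j}2}\binom{2d}{d+\frac{i-j}2}.
\end{equation}
Consider the matrix
\[
\K=(iL_{ij})_{i,j\geq1}.
\]
In each weight it has finitely many nonzero entries, and it vanishes in weight zero. So there are unique series $u_i$, $i\in\Z$, with
\begin{equation}\label{modes}
u_0=1,\qquad u_{-i}=u_i,\qquad u_i=-\frac i2\sum_{j\in\Z}L_{ij}u_j\quad(i\geq1).
\end{equation}
Equivalently, $(1+\K)(u_i)_{i\geq1}=-\frac12(iL_{i0})_{i\geq1}$. Note that $u_i=0$ for odd $i$. Let $v=(v_i)_{i\geq1}$ be the first column of $(1+\K)^{-1}$, and define
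\[
E=\sum_{j\in\Z}L_{0j}u_j,\qquad\sigma=v_1,\qquad\Delta=\det(1+\K),\qquad M=\sum_{j\in\Z}u_j.
\]

\begin{lemma}\label{derivatives}
For any continuous derivation $\partial$ of $\Q[[a_1,a_2,\hdots]]$,
\[
\partial E=\sum_{i,j\in\Z}(\partial L)_{ij}u_iu_j,\qquad\partial\sigma=-\sum_{i,j\geq1}(\partial L)_{ij}v_iv_j,\qquad\partial\log\Delta=\Tr\big((1+\K)^{-1}\partial\K\big).
\]
\end{lemma}
\begin{proof}
The equations (\ref{modes}) say that $u$ is a critical point of
\[
\sum_{i,j\in\Z}L_{ij}u_iu_j+\sum_{i\geq1}\frac{4u_i^2}{i}
\]
among even sequences with $u_0=1$. Substituting (\ref{modes}) shows that the critical value is $E$. This gives the first formula. For the second, write $\K=\mathbf{DL}$ with $\mathbf D=diag(1,2,\hdots)$ and $\mathbf L$ symmetric. Then $(1+\K)^{-1}\mathbf D$ is symmetric, so its first row is $v$. Now differentiate $(1+\K)^{-1}$. The third formula is the usual one for a determinant.
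\end{proof}

\begin{lemma}\label{jacobian}
Let $x=z+z^{-1}$ and $T(x)=\sum_{i,j}L_{ij}u_jz^i$. Then the constant term in $z$ of $1-\frac12xT'(x)$ is $M$, and
\[
1-\vartheta E=M^2.
\]
\end{lemma}
\begin{proof}
By (\ref{modes}), $T=E-\sum_{j>0}\frac{2u_j}j(z^j+z^{-j})$, where only even $j$ occur. For even $j>0$,
\[
x\frac d{dx}(z^j+z^{-j})=j\Big(z^j+z^{-j}+2\sum_{|i|<j,\ i\text{ even}}z^i\Big).
\]
Put $N=\sum_{j>0}u_j$, so that $M=1+2N$. The constant term of $xT'$ is $-4N$, which is the first claim.

Next, $\vartheta L=yL'(y)$. As a function of $y=(x-x')^2$, this is $\frac12(x\partial_x+x'\partial_{x'})L$. By Lemma \ref{derivatives}, $\vartheta E$ is therefore obtained from $xT'(x)$ by replacing each $z^i$ by $u_i$. Thus
\[
\vartheta E=-2\sum_{j>0}u_j\Big(2u_j+2+4\sum_{0<i<j}u_i\Big)=-4N-4N^2.\qedhere
\]
\end{proof}

\subsection{The Plancherel Partition Function}
For a potential $U(x)=\sum_jU_jx^j$ whose coefficients are formal variables, put
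\[
W(U)=\log\sum_\nu\frac{(q/\ep^2)^{|\nu|}}{H_\nu^2}\exp\Big(\ep^{-2}\int U\,d\mu_\nu\Big).
\]
The operator $D=q\,\partial/\partial q$ acts on $W$ as the derivative in the direction $x^2/2$. The following proposition restates known results in our notation.

\begin{proposition}\label{plancherel}
We have $W=\ep^{-2}W_0+W_1+O(\ep^2)$. Suppose that $U$ is even, and let $T=U''$. Write $[f]_j$ for the coefficient of $z^j$ in $f(\sqrt t(z+z^{-1}))$, where $t$ is determined by $t=q\exp([T]_0)$. Then, at the point $U$,\\
a) $d^2W_0(f,g)=\sum_{j\geq1}j\,[f']_j[g']_j$;\\
b) $dW_0(f)=[f]_0-\sum_{j\geq1}j\,[T]_j[f]_j$;\\
c) $W_1=-\frac1{12}\log\big(1-\frac12[xT']_0\big)-\frac1{24}[T]_0+\frac1{24}\,dW_0(T)$.
\end{proposition}
\begin{proof}
Let $\mathcal G=\sum_g\ep^{2g-2}\mathcal G_g$ be the Gromov--Witten potential of $\PP^1$, with degree variable $q$, a variable $s$ coupled to $\tau_0(1)$, and variables $t_j$ coupled to $\tau_j(pt)$. Encode the $t_j$ in $U=\sum_jt_jx^{j+2}/(j+2)!$. We quote two facts.

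First, let $\varsigma(z)=2\sinh(z/2)$. The Gromov--Witten/Hurwitz correspondence [OP] says that at $s=0$
\[
\mathcal G(U)=W\Big(\frac{\ep\partial_x}{\varsigma(\ep\partial_x)}U\Big).
\]
Indeed, the generating function $\sum_ie^{z(\nu_i-i+1/2)}$ of the completed cycles equals $\varsigma(z)^{-1}\int e^{zx/\ep}d\mu_\nu$. The terms of $U$ of degree at most one only add $\ep^{-2}U(0)$ to $W$, and we extend $\mathcal G$ in the same way. Then $W(U)=\mathcal G(U+\ep^2U''/24+\hdots)$. This gives the expansion of $W$, with $W_0=\mathcal G_0$ and $W_1=\mathcal G_1+\frac1{24}dW_0(T)$.

Second, $\mathcal G_0$ is the logarithm of a tau function of the dispersionless Toda hierarchy, and $\mathcal G_1$ is given by the genus one formula of Dijkgraaf and Witten [DW], [DZ]. Explicitly, let $[f]_j$ now refer to $f(\mathsf v+\sqrt t(z+z^{-1}))$, where $t=qe^{\mathsf u}$ and
\[
\mathsf u=[T]_0,\qquad\mathsf v=s+\sqrt t\,[T]_1.
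\]
Then the second derivatives of $\mathcal G_0$ in the $t_j$ are given by the formula in a), and
\[
\mathcal G_1=\frac1{24}\log\big(\mathsf v_s^2-t\,\mathsf u_s^2\big)-\frac{\mathsf u}{24}.
\]
For even $U$ and $s=0$ we have $\mathsf v=0$. Differentiating the two equations in $s$ gives $\mathsf u_s=0$ and $\mathsf v_s^{-1}=1-\sqrt t\,[T']_1=1-\frac12[xT']_0$. This proves a) and c).

For b), observe that $W$ is invariant under $(\ep,q,U(x))\mapsto(c\ep,c^2q,c^2U(x/c))$. Hence $dW_0(x^2+2U-xU')=2W_0$. Differentiate in the direction $f$ and use a):
\[
dW_0(xf')=\sum_{j\geq1}j\,[2x+U'-xT]_j[f']_j.
\]
Now $j[U']_j=\sqrt t([T]_{j-1}-[T]_{j+1})$, and $[xg]_j=\sqrt t([g]_{j-1}+[g]_{j+1})$ for any $g$. Since $[T]_1=0$, the right hand side equals $[xf']_0-\sum_jj[T]_j[xf']_j$. So b) holds for polynomials without constant term, and it is clear for constants.
\end{proof}

\section{Geometry of Hilbert Schemes}
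\subsection{Localization}
Let $Q(x)=F(-x^2)^{1/2}$, and let $\phi$ be the multiplicative class which sends a bundle with Chern roots $x_i$ to $\prod Q(x_i)$. On a hyperk\"ahler manifold, $\phi(T_X)=\sum_\lambda a_\lambda m_\lambda(X)$.

Let $S$ be a smooth projective surface, let $\mathcal L$ be a line bundle on $S$, and put $h=c_1(\mathcal L)$. On the Hilbert scheme $S^{[n]}$ we have the class $h_n=c_1(\mathcal L^{[n]})-c_1(\mathcal O^{[n]})$. Define
\[
G_{S,h}=\sum_{n\geq0}q^n\int_{S^{[n]}}\phi(T_{S^{[n]}})\,e^{h_n}.
\]
The corresponding series for $\C^2$, with torus weights $t_1,t_2$, is
\[
Z(q;t_1,t_2)=\sum_\nu q^{|\nu|}\prod_{w}\frac{Q(w)}w,
\]
where $w$ runs over the tangent weights at the monomial ideal $\nu$. For $t_1=-t_2=\sqrt{-1}\,\ep$ these weights are $\pm\sqrt{-1}\,\ep h(\square)$, and $Z$ becomes
\[
Z_\ep=\sum_\nu\prod_{\square\in\nu}\frac{q\,F(\ep^2h(\square)^2)}{\ep^2h(\square)^2}.
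\]

\begin{proposition}\label{universal}
We have $\log Z_\ep=\ep^{-2}\Phi_0+\Phi_1+O(\ep^2)$. If $K_S$ is trivial, then
\[
\log G_{S,h}=\tfrac12h^2\,D^2\Phi_0+c_2(S)\,\Phi_1.
\]
\end{proposition}
\begin{proof}
Let $S$ be toric and let $\mathcal L$ have weight $h_p$ at the fixed point $p$. By the localization theorem, the equivariant version of $\log G_{S,h}$ is
\begin{equation}\label{toric}
\sum_p\log Z\big(qe^{h_p};t_1(p),t_2(p)\big).
\end{equation}
This sum is therefore a power series in the equivariant parameters.

Take $S=\PP^1\times\PP^1$ and the four bundles $\mathcal O(i,j)$ with $i,j\in\{0,1\}$. Linearize $\mathcal O(1)$ on each factor with weight zero at $\infty$. In the alternating sum of the four expressions (\ref{toric}), only the fixed point $(0,0)$ survives. We find that the coefficient of $q^n$ in $\log Z$ becomes a power series after multiplication by $(e^{nt_1}-1)(e^{nt_2}-1)$. So $t_1t_2\log Z$ is a power series in $t_1,t_2$. It is symmetric, and it is even because $Q$ is even. Thus
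\[
t_1t_2\log Z=\Phi_0+\Phi_1\,t_1t_2+\Phi'\,(t_1+t_2)^2+(\text{terms of degree}\geq4).
\]
This proves the first claim. Substituting in (\ref{toric}) and applying the localization theorem on $S$, we obtain
\[
\log G_{S,h}=\tfrac12h^2D^2\Phi_0+c_2(S)\Phi_1+K_S^2\,\Phi'
\]
for toric $S$. By [EGL], Theorem 4.2, applied to the class $\mathcal L-\mathcal O$, the series $\log G_{S,h}$ is a universal linear function of $h^2$, $hK_S$, $K_S^2$ and $c_2(S)$. Toric examples span these four numbers, so the formula holds for all $S$.
\end{proof}

\subsection{K3 Surfaces and Abelian Surfaces}
Put $V=D^2\Phi_0$, and write $[q^n]$ for the coefficient of $q^n$.

\begin{corollary}\label{fujiki}
If $X$ is of $K3^{[n]}$ type, then
\[
\sum_{\lambda\vdash k}C_X(m_\lambda)a_\lambda=(2n-2k-1)!!\;[q^n]\,V^{n-k}e^{24\Phi_1}.
\]
If $X$ is of generalized Kummer type, then
\[
\sum_{\lambda\vdash k}C_X(m_\lambda)a_\lambda=(2n-2k-1)!!\,\frac{(n+1)^2}{n+1-k}\;[q^{n+1}]\,V^{n+1-k}.
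\]
\end{corollary}
\begin{proof}
Let $K_S$ be trivial and $h$ ample, and let $\phi_k$ be the part of $\phi$ of weight $k$. Replace $h$ by its multiples in Proposition \ref{universal} and compare homogeneous parts. For $s=N-k$ this gives
\begin{equation}\label{homogeneous}
\int_{S^{[N]}}\phi_k\,h_N^{2s}=(2s-1)!!\,(h^2)^s\,[q^N]\,V^se^{c_2(S)\Phi_1}.
\end{equation}
For a K3 surface, $c_2(S)=24$ and $q_X(h_n)=h^2$ by [Be]. This is the first formula.

Now let $S$ be abelian, let $N=n+1$, and let $X\subset S^{[N]}$ be the generalized Kummer variety. The translation map $S\times X\to S^{[N]}$ is \'etale of degree $N^4$. It pulls the tangent bundle back to $\mathcal O^2\oplus T_X$. Since $H^1(X,\Q)=0$, it pulls $h_N$ back to $Nh+h_X$, where $h_X=h_N|_X$ satisfies $q_X(h_X)=h^2$. So the left hand side of (\ref{homogeneous}) equals
\[
N^{-2}\binom{2s}2h^2\int_X\phi_k\,h_X^{2s-2}.
\]
Since $c_2(S)=0$, the second formula follows.
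\end{proof}

\section{Evaluation of the Partition Function}
In this section $E,\sigma,\Delta,M$, $L_{ij}$ and $\K$ are evaluated at $(ta_1,t^2a_2,\hdots)$, so that $\vartheta=t\,\partial/\partial t$.

\begin{proposition}\label{evaluation}
Under the change of variable $q=te^{-E}$, we have
\[
V=t\sigma,\qquad e^{24\Phi_1}=e^{-E}M^{-2}\Delta^{-12}.
\]
\end{proposition}
\begin{proof}
Let $\gamma$ and $\gamma_\ep$ be the even series, vanishing at zero, such that
\[
\gamma''(x)=L(x^2),\qquad\gamma_\ep(x+\ep)-2\gamma_\ep(x)+\gamma_\ep(x-\ep)=\ep^2L(x^2).
\]
In each weight they are polynomials, and $\gamma_\ep(x)=\gamma(x)-\frac{\ep^2}{12}L(x^2)+O(\ep^4)$. By Lemma \ref{hooks},
\[
\prod_{\square\in\nu}F(\ep^2h(\square)^2)=\exp\Big(\frac1{2\ep^2}\iint\gamma_\ep(x-x')\,d\mu_\nu\,d\mu_\nu\Big).
\]
Let $\Gamma$ be the differential operator obtained from $\gamma_\ep(x-x')$ by replacing $x^ix'^j$ by $\partial^2/\partial U_i\partial U_j$. Then
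\[
Z_\ep=\exp\big(\tfrac12\ep^2\Gamma\big)\,e^{W(U)}\big|_{U=0}.
\]
By Wick's theorem, $\log Z_\ep$ is a sum over connected graphs, with a derivative of $W$ at each vertex and $\ep^2\gamma_\ep$ on each edge. Every edge has positive weight, so the sum is finite in each weight.

The series $\Phi_0$ is the sum over trees built from $W_0$ and $\gamma$. The graphs contributing to $\Phi_1$ are trees with one vertex $W_1$, trees with one edge $-\frac1{12}L$, and graphs with one cycle. Summing over all rooted trees which can be attached to a given vertex moves the base point from $0$ to the unique solution $U^*$ of
\[
U^*(x)=\big\langle\gamma(x-\cdot)\big\rangle,\qquad\text{where }\langle f\rangle=dW_0(f)\big|_{U^*}.
\]
Transposition of partitions shows that $W$ is invariant under $x\mapsto-x$, so $U^*$ is even.

Apply Proposition \ref{plancherel} at $U^*$. We have $T(x)=\langle L((x-\cdot)^2)\rangle$. By b), $\langle f\rangle=\sum_{j\in\Z}u_j[f]_j$, where $u_0=1$ and $u_{\pm j}=-\frac j2[T]_j$ for $j\geq1$. Hence $[T]_i=\sum_jL_{ij}u_j$. So the $u_j$ solve (\ref{modes}), $[T]_0=E$, and $t=qe^E$. By the first part of Lemma \ref{jacobian}, $1-\frac12[xT']_0=M$.

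It remains to sum over the paths and cycles whose vertices carry $d^2W_0$. By a), such a vertex differentiates each adjacent edge once. Since $\partial_x\partial_{x'}\gamma(x-x')=-L((x-x')^2)$, a vertex followed by an edge acts as the matrix $-\K$.

The derivative $D^2\Phi_0$ is the sum over trees with two external legs $x^2/2$. We group these by the path which joins the legs. As $[x]_j=\sqrt t\,\delta_{j1}$ for $j\geq1$, we get
\[
V=t\sum_{m\geq0}\big((-\K)^m\big)_{11}=t\sigma.
\]
The three kinds of graphs in $\Phi_1$ give
\[
\Phi_1=W_1(U^*)-\frac1{24}\langle T\rangle+\sum_{m\geq1}\frac{\Tr(-\K)^m}{2m}.
\]
By c), this equals $-\frac1{12}\log M-\frac1{24}E-\frac12\log\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Write the coefficients in Corollary \ref{fujiki} as residues, and change the variable from $q$ to $t$. By Lemma \ref{jacobian},
\[
\frac{dq}q=(1-\vartheta E)\frac{dt}t=M^2\,\frac{dt}t.
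\]
Proposition \ref{evaluation} now gives
\begin{align*}
[q^n]\,V^{n-k}e^{24\Phi_1}&=[t^k]\,e^{(n-1)E}\sigma^{n-k}\Delta^{-12},\\
[q^{n+1}]\,V^{n+1-k}&=[t^k]\,(1-\vartheta E)\,e^{(n+1)E}\sigma^{n+1-k}.\qedhere
\end{align*}
\end{proof}

\noindent\textbf{Example.} Up to weight two, and at $t=1$,
\[
E=4a_1+36a_2-20a_1^2,\qquad\sigma=1+2a_1+24a_2-8a_1^2,\qquad\log\Delta=-2a_1-12a_2+4a_1^2.
\]
For $K3^{[2]}$, Theorem \ref{formula} gives $30a_1$ in weight one and $324a_1^2+180a_2$ in weight two. For the Kummer fourfold it gives $54a_1$ and $108a_1^2+540a_2$. Since $c_4=m_{11}(X)$ and $c_2^2=m_2(X)+2m_{11}(X)$, we recover the known values $(c_4,c_2^2)=(324,828)$ and $(108,756)$.

\section{The Proof of Positivity}
For $\zeta\in\C^I$, with $I$ finite, we write $\|\zeta\|=\sum_\alpha|\zeta_\alpha|$ and $\partial_\alpha=\partial/\partial\zeta_\alpha$.

\subsection{A Criterion for a Positive Coefficient}
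The next lemma is a form of Dobrushin's induction [Do], [SS].

\begin{lemma}\label{criterion}
Let $\Psi$ be holomorphic near the ball $\|\zeta\|\leq r$, with real Taylor coefficients and $\Psi(0)=0$. Suppose that $b_\alpha=\partial_\alpha\Psi(0)>0$ and that $|\partial_\alpha\Psi|\leq\kappa b_\alpha$ on the ball, for every $\alpha$. If
\[
P=\sum_\alpha\frac1{b_\alpha}\leq\frac r{2e(2\kappa+1)},
\]
then the coefficient of $\prod_\alpha\zeta_\alpha$ in $e^\Psi$ is at least $\prod_\alpha(b_\alpha/2)$.
\end{lemma}
\begin{proof}
For $J\subset I$, let $Z_J$ and $\Psi_J$ be the coefficients of $\prod_{\alpha\in J}\zeta_\alpha$ in $e^\Psi$ and in $\Psi$. Then $Z_\emptyset=1$. We show by induction on $|J|$ that
\[
Z_J\geq\tfrac12b_\alpha Z_{J\setminus\alpha}>0\qquad\text{for all }\alpha\in J.
\]
Put $J'=J\setminus\alpha$. From $\partial_\alpha e^\Psi=(\partial_\alpha\Psi)e^\Psi$ we get
\[
Z_J=b_\alpha Z_{J'}+\sum_{\emptyset\neq B\subset J'}\Psi_{B\cup\alpha}\,Z_{J'\setminus B}.
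\]
Let $|B|=m$. Cauchy's inequality for $\partial_\alpha\Psi$, on the polydisc of radius $r/m$ in the variables indexed by $B$, gives $|\Psi_{B\cup\alpha}|\leq\kappa b_\alpha(m/r)^m$. By induction,
\[
0<Z_{J'\setminus B}\leq Z_{J'}\prod_{\beta\in B}\frac2{b_\beta}.
\]
So the absolute value of the sum over $B$ is at most
\[
\kappa b_\alpha Z_{J'}\sum_{m\geq1}\Big(\frac mr\Big)^m\frac{(2P)^m}{m!}\leq\kappa b_\alpha Z_{J'}\sum_{m\geq1}\Big(\frac{2eP}r\Big)^m\leq\tfrac12b_\alpha Z_{J'}.\qedhere
\]
\end{proof}

\subsection{Uniform Estimates}
Let $\theta_d=16^{-d}\binom{2d}d^2$. This sequence is decreasing, and the usual bounds for central binomial coefficients give
\[
\frac1{4d}\leq\theta_d\leq\frac1{3d}.
\]
For a complex series $f=\sum_{d\geq1}f^{(d)}y^d$, put $\|f\|=\sum_d16^d|f^{(d)}|$. This norm is submultiplicative.

\begin{lemma}\label{norms}
a) If $f$ is divisible by $y^d$, then $|f_{ij}|\leq\theta_d\|f\|$ for all $i,j$.\\
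b) $\sum_{i\geq1}i\,\sup_j|f_{ij}|\leq\|f\|$.\\
c) $(y^d)_{00}=16^d\theta_d$, $\ -(y^d)_{11}=\frac d{d+1}16^d\theta_d$, and $\sum_{i\geq1}i\,(y^d)_{ii}<0$.
\end{lemma}
\begin{proof}
For $0\leq m\leq d$,
\[
\binom{2d}{d+m}\Big/\binom{2d}d=\prod_{l=1}^m\Big(1-\frac{2l-1}{d+l}\Big)\leq e^{-m^2/2d}.
\]
So (\ref{entries}) gives $|(y^d)_{ij}|\leq16^d\theta_d\,e^{-(i^2+j^2)/4d}$, and a) follows. The function $xe^{-x^2/4d}$ is unimodal on $x\geq0$, so its sum over the positive integers is at most its integral plus its maximum. This is $2d+\sqrt{2d/e}\leq3d$. As $3d\,\theta_d\leq1$, we obtain b).

The first two formulas in c) are cases of (\ref{entries}). For the third, apply the identity $\sum_{i\geq j}(-1)^{i-j}\binom mi=\binom{m-1}{j-1}$ twice:
\[
\sum_{i\geq1}(-1)^{i-1}i\binom{2d}{d+i}=\sum_{j\geq1}(-1)^{j-1}\binom{2d-1}{d+j-1}=\binom{2d-2}{d-1}.\qedhere
\]
\end{proof}

Fix a partition $\lambda=(\lambda_1,\hdots,\lambda_l)$ of $k\geq1$, and specialize the variables $a_d$ so that
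\[
F(y)=1+\sum_{\alpha=1}^l\zeta_\alpha\,(y/16)^{\lambda_\alpha}.
\]
The coefficient of $\zeta_1\cdots\zeta_l$ in a specialized series is a positive multiple of the coefficient of $a_\lambda$ in the original series. The derivation $\vartheta$ becomes $\sum_\alpha\lambda_\alpha\zeta_\alpha\partial_\alpha$. From now on, all implied constants are absolute. In particular, they do not depend on $\lambda$.

\begin{proposition}\label{estimates}
The series $E$, $\log\sigma$ and $\log\Delta$ are holomorphic near the ball $\|\zeta\|\leq\frac14$. On this ball, with $d=\lambda_\alpha$,
\begin{align*}
\partial_\alpha E&=\theta_d\big(1+O(\|\zeta\|)\big),\\
\partial_\alpha\log\sigma&=\theta_d\Big(\frac d{d+1}+O(\|\zeta\|)\Big),\\
-\partial_\alpha\log\Delta&=\tau_d+O(\|\zeta\|),
\end{align*}
where $\tau_d>0$ is a constant. Moreover, $\log\Delta$, $\vartheta E$ and $\vartheta\log\sigma$ are $O(\|\zeta\|)$.
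\end{proposition}
\begin{proof}
We have $\|F-1\|\leq\|\zeta\|$, so $\|L\|\leq-\log(1-\|\zeta\|)<\frac13$.

For a matrix $A$, put $\|A\|_*=\sum_i\sup_j|A_{ij}|$. This norm is submultiplicative, and it bounds both $|\Tr A|$ and the operator norm of $A$ on $\ell^1$. By Lemma \ref{norms} b), both $\|\K\|_*$ and $\sum_{i\geq1}i|L_{i0}|$ are at most $\|L\|$. So the power series in $\K$ which define $u$, $v$ and $\log\Delta$ converge uniformly, and
\[
\sum_{i\neq0}|u_i|=O(\|\zeta\|),\qquad|v_1-1|+\sum_{i>1}|v_i|=O(\|\zeta\|),\qquad\log\Delta=O(\|\zeta\|).
\]
They also give $|\sigma-1|\leq\|L\|/(1-\|L\|)<\frac12$. Hence the three series are holomorphic.

Next,
\[
\partial_\alpha L=(y/16)^d/F=(y/16)^d+\rho,
\]
where $\rho$ is divisible by $y^d$ and $\|\rho\|=O(\|\zeta\|)$. By Lemma \ref{norms} a), every entry $(\partial_\alpha L)_{ij}$ is $O(\theta_d)$, and it differs from $16^{-d}(y^d)_{ij}$ by $O(\theta_d\|\zeta\|)$. Insert this and the bounds for $u$ and $v$ into Lemma \ref{derivatives}. Together with Lemma \ref{norms} c), this gives the first two estimates.

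By Lemma \ref{norms} b), $\|\partial_\alpha\K\|_*=O(1)$ and $\partial_\alpha\K$ differs from its value at $\zeta=0$ by $O(\|\zeta\|)$ in this norm. So the third estimate holds with $\tau_d=-16^{-d}\sum_ii(y^d)_{ii}$, which is positive by c). Finally, the bounds for $\vartheta E$ and $\vartheta\log\sigma$ follow from the first two estimates, because $d\,\theta_d\leq\frac13$.
\end{proof}

\subsection{The Largest Part}
We now differentiate with respect to $\zeta_1$. In this way the size of $\lambda_1$ will not enter the hypothesis of Lemma \ref{criterion}. Put
\[
(N,s)=(n-1,\,n-k)\ \text{ in the K3 case},\qquad(N,s)=(n+1,\,n+1-k)\ \text{ in the Kummer case},
\]
and let $G=e^{NE}\sigma^s$.

\begin{lemma}\label{largest}
Suppose that $k\leq n$. There is an absolute constant $r\in(0,\frac18]$ and a function $R(\zeta_2,\hdots,\zeta_l)$ with the following properties. It is holomorphic near the ball $\|\zeta\|\leq2r$, it has real Taylor coefficients, $R(0)=0$, and $|R|\leq1$ on this ball. Furthermore, $C_X(m_\lambda)$ is a positive multiple of the coefficient of $\zeta_2\cdots\zeta_l$ in $e^R\,G|_{\zeta_1=0}$.
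\end{lemma}
\begin{proof}
Write $\theta=\theta_{\lambda_1}$.

In the K3 case, Theorem \ref{formula} shows that we need the coefficient of $\zeta_1\cdots\zeta_l$ in $G\Delta^{-12}$. This is the coefficient of $\zeta_2\cdots\zeta_l$ in $\Pi\,G\Delta^{-12}|_{\zeta_1=0}$, where
\[
\Pi=N\partial_1E+s\,\partial_1\log\sigma-12\,\partial_1\log\Delta.
\]
By Proposition \ref{estimates}, $\Pi(0)\geq N\theta\geq n\theta/2$ and $\Pi-\Pi(0)=O\big((n\theta+1)\|\zeta\|\big)$. Since $\lambda_1\leq n$, we have $n\theta\geq\frac14$. Therefore
\begin{equation}\label{Pi}
\Pi(0)>0,\qquad\Pi/\Pi(0)=1+O(\|\zeta\|).
\end{equation}
Take $R=\log(\Pi/\Pi(0))-12\log\Delta$, restricted to $\zeta_1=0$.

In the Kummer case we need the coefficient of $\zeta_1\cdots\zeta_l$ in $(1-\vartheta E)G$. Let $\partial=\zeta_1\partial_1$, which commutes with $\vartheta$. The Leibniz rule gives
\[
\partial\big((1-\vartheta E)G\big)+\vartheta(G\,\partial E)=G\big(N\,\partial E+s\,(\vartheta\log\sigma)\,\partial E+s\,(1-\vartheta E)\,\partial\log\sigma\big).
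\]
On the monomial $\zeta_1\cdots\zeta_l$, the operator $\partial$ acts by $1$ and $\vartheta$ acts by $k=N-s$. So the coefficient we need is the coefficient of $\zeta_2\cdots\zeta_l$ in $s\,\Pi\,G|_{\zeta_1=0}$, where now
\[
\Pi=(1+\vartheta\log\sigma)\,\partial_1E+(1-\vartheta E)\,\partial_1\log\sigma.
\]
Here $s\geq1$. Proposition \ref{estimates} gives $\Pi(0)\geq\theta$ and $\Pi-\Pi(0)=O(\theta\|\zeta\|)$, so (\ref{Pi}) holds again. Take $R=\log(\Pi/\Pi(0))$, restricted to $\zeta_1=0$.

In both cases $R$ is holomorphic and $O(\|\zeta\|)$ on a ball of absolute radius, so a sufficiently small $r$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\lambda_2+\hdots+\lambda_l\leq\delta n$. We apply Lemma \ref{criterion}, in the variables $\zeta_2,\hdots,\zeta_l$, to
\[
\Psi=(NE+s\log\sigma)|_{\zeta_1=0}+R.
\]
By Cauchy's inequality, $|\partial_\alpha R|\leq1/r$ on the ball $\|\zeta\|\leq r$. Assume that $\delta\leq r/16$. For $\alpha\geq2$ we then have
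\[
n\theta_{\lambda_\alpha}\geq\frac n{4\lambda_\alpha}\geq\frac1{4\delta}\geq\frac4r.
\]
Since $n/2\leq N\leq2n$ and $0\leq s\leq2n$, Proposition \ref{estimates} gives
\[
b_\alpha=\partial_\alpha\Psi(0)\geq N\theta_{\lambda_\alpha}-\frac1r\geq\frac14n\theta_{\lambda_\alpha},\qquad\partial_\alpha\Psi=O(n\theta_{\lambda_\alpha})\quad\text{for }\|\zeta\|\leq r.
\]
So $|\partial_\alpha\Psi|\leq\kappa b_\alpha$ with an absolute constant $\kappa$. Moreover,
\[
\sum_{\alpha\geq2}\frac1{b_\alpha}\leq\frac{16}n\sum_{\alpha\geq2}\lambda_\alpha\leq16\delta.
\]
The hypothesis of Lemma \ref{criterion} therefore holds for $\delta=r/\big(32e(2\kappa+1)\big)$, which is also at most $r/16$. By Lemma \ref{largest}, $C_X(m_\lambda)>0$.

(ii) Products of elementary symmetric functions, products of power sums and Schur functions are nonzero combinations of the $m_\lambda$ with nonnegative coefficients. If $k\leq\delta n$, then every $\lambda\vdash k$ satisfies the hypothesis of (i).

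(iii) The product $p_j\,e_{k_1}\cdots e_{k_r}$ is a nonzero combination, with nonnegative coefficients, of functions $m_\lambda$ with $\lambda\vdash n$ and $\lambda_1\geq j$. Each such $\lambda$ has $|\lambda|-\lambda_1\leq\delta n$, so (i) applies.
\end{proof}

\section{The Remaining Range}
We have shown that a fixed proportion of the degrees in the conjecture of [BS] can be reached for the two infinite series. Theorem \ref{formula} holds for all $k\leq n$, but our estimates do not. We do not know whether $C_X(m_\lambda)>0$ for every $\lambda$ of size at most $n$, nor whether all Chern numbers $\int_Xc_{2k_1}\cdots c_{2k_r}$ of these manifolds are positive.

Improving the constants in Section 5 cannot settle these questions. For $\lambda=(1^n)$, the conclusion of Lemma \ref{criterion} would give a lower bound for $\int_Xc_{2n}$ which grows exponentially with $n$. However, the Euler characteristic of the generalized Kummer variety is $(n+1)^3\sum_{d\mid n+1}d$ by [GS], which grows polynomially. A proof in top degree must account for this cancellation, and so will need a further idea.

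\section{Bibliography}
\noindent
[Be] A. Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, J. Differential Geom. 18 (1983), 755--782.

\medskip\noindent
[BS] T. Beckmann, J. Song, Second Chern class and Fujiki constants of hyperk\"ahler manifolds, arXiv:2201.07767.

\medskip\noindent
[DW] R. Dijkgraaf, E. Witten, Mean field theory, topological field theory, and multi-matrix models, Nuclear Phys. B 342 (1990), 486--522.

\medskip\noindent
[Do] R. L. Dobrushin, Estimates of semi-invariants for the Ising model at low temperatures, Amer. Math. Soc. Transl. Ser. 2, 177 (1996), 59--81.

\medskip\noindent
[DZ] B. Dubrovin, Y. Zhang, Virasoro symmetries of the extended Toda hierarchy, Comm. Math. Phys. 250 (2004), 161--193.

\medskip\noindent
[EGL] G. Ellingsrud, L. G\"ottsche, M. Lehn, On the cobordism class of the Hilbert scheme of a surface, J. Algebraic Geom. 10 (2001), 81--100.

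\medskip\noindent
[Fu] A. Fujiki, On the de Rham cohomology group of a compact K\"ahler symplectic manifold, Adv. Stud. Pure Math. 10 (1987), 105--165.

\medskip\noindent
[GS] L. G\"ottsche, W. Soergel, Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces, Math. Ann. 296 (1993), 235--245.

\medskip\noindent
[HM] K. Hong-Minh, S. Mozgovoy, Quasi-modularity of $q$-traces and integrals over Hilbert schemes, arXiv:2610.02049.

\medskip\noindent
[Ji] C. Jiang, Positivity of Riemann--Roch polynomials and Todd classes of hyperk\"ahler manifolds, J. Algebraic Geom. 32 (2023), 239--269.

\medskip\noindent
[MN] A. Marshakov, N. Nekrasov, Extended Seiberg--Witten theory and integrable hierarchy, J. High Energy Phys. 2007, no. 1, 104.

\medskip\noindent
[Na] H. Nakajima, Lectures on Hilbert schemes of points on surfaces, University Lecture Series 18, AMS, 1999.

\medskip\noindent
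[NO] N. Nekrasov, A. Okounkov, Seiberg--Witten theory and random partitions, in The Unity of Mathematics, Progr. Math. 244, Birkh\"auser, 2006, 525--596.

\medskip\noindent
[NW1] M. Nieper-Wi\ss kirchen, On the Chern numbers of generalised Kummer varieties, Math. Res. Lett. 9 (2002), 597--606.

\medskip\noindent
[NW2] M. Nieper-Wi\ss kirchen, Chern numbers and Rozansky--Witten invariants of compact hyper-K\"ahler manifolds, World Scientific, 2004.

\medskip\noindent
[OP] A. Okounkov, R. Pandharipande, Gromov--Witten theory, Hurwitz theory, and completed cycles, Ann. of Math. 163 (2006), 517--560.

\medskip\noindent
[OSV] G. Oberdieck, J. Song, C. Voisin, Hilbert schemes of K3 surfaces, generalized Kummer, and cobordism classes of hyper-K\"ahler manifolds, Pure Appl. Math. Q. 18 (2022), 1723--1748.

\medskip\noindent
[SS] A. Scott, A. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, J. Stat. Phys. 118 (2005), 1151--1261.

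\end{document}
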